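\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\newtheorem{example}{Example}

\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Price of Intersectionality in Market Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A student who belongs to $d$ groups advances $d$ representation targets at once. We determine how much of this a matching market can deliver. Among individually rational, non-wasteful mechanisms that respect priorities within types, strategy-proofness limits the worst-case guarantee at large schools to a fraction $1/d$ of the attainable representation, even with lotteries. Counting each student toward a single reserve already achieves this. For submodular preferences and $q$ seats, the optimal guarantee is exactly $1/q$. Without strategy-proofness, the optimal factor is $1-1/e$, up to an additive rounding term, and it approaches one as the targets grow.

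\medskip
\noindent\textit{Keywords: Intersectionality, distributional preferences, strategy-proofness, reserves.}

\medskip
\noindent\textit{JEL Classifications: D47, C78, D82.}
\end{abstract}

\section{Introduction}

Schools, employers, and governments that care about the composition of a group seldom care about only one characteristic. They set goals for gender, income, region, and ethnicity, and one person contributes to several goals at once. When positions are allocated through a clearinghouse, these goals must coexist with priorities and with applicants' incentives. How much of such an objective can a clearinghouse deliver?

Echenique, Mekonnen, and Yenmez (2026) identify a class of distributional preferences that deferred acceptance implements in full. It contains \emph{one-to-one} reserves, under which a student with several traits fills a single reserved seat. It does not in general contain \emph{one-to-all} counting, under which she counts toward each of her traits. Yet a school counts in the second way whenever it evaluates its class by the share of women and the share of low-income students.

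Exact implementation is known to fail for such preferences. This does not tell a designer whether one seat is at stake or nearly the whole objective. Nor does it say whether a lottery, or a mechanism other than deferred acceptance, would do better. The following example shows that the loss need not vanish in a large school.

\begin{example}\label{ex:running}
A school has $2R$ seats. It would like to admit $R$ women, $R$ men, $R$ low-income students, and $R$ high-income students, and it earns one point for each unit of a target that it meets. There are four groups of $R$ students, one for each combination of gender and income. Two opposite groups, such as low-income women and high-income men, together earn the maximum of $4R$ points.

When everyone applies, some group receives at least $R/2$ seats on average. Say it is the low-income women, and remove the high-income men from the pool. If removing applicants never lowers another applicant's chances, the low-income women keep at least $R/2$ seats on average. The targets for women and for low-income students yield at most $2R$ points. The other two targets yield at most $3R/2$, one point for each remaining seat. The school thus earns at most $7/8$ of the $4R$ points that the other two groups would have provided.
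\end{example}

In this paper, we determine how large the loss can be and which requirement causes it. We allow all preferences represented by a monotone submodular function. We call a matching \emph{regular} if it is individually rational, non-wasteful, and respects priorities among students whom a school regards as identical. We compare each school's cohort with the best cohort it could form from the students willing to attend it.

Our main result covers every regular, strategy-proof mechanism, deterministic or random. Suppose that students have at most $d$ traits. As capacity grows relative to the size of each target, the best possible guarantee converges to $1/d$. Deferred acceptance with one-to-one reserves attains this guarantee. In the worst case, therefore, no mechanism improves on counting each intersectional student once. For general submodular preferences and $q$ seats, the best guarantee is exactly $1/q$, which is what the school secures from its single best applicant.

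Our second set of results shows that the loss is due to incentives. Without strategy-proofness, there is always a regular matching that gives every school a fraction $1-1/e$ of its benchmark, less an additive rounding term. The term is zero when only one school has a non-additive preference, as in the markets that prove our impossibility result. With targets of size $R$, the fraction rises to $1-R^Re^{-R}/R!$, however many traits students have. Both constants are best possible. Thus, with large targets and two traits per student, there are markets in which almost the entire objective is attainable at every preference profile, while every regular strategy-proof mechanism sometimes loses almost half of it.

\subsection{Related Literature}

Reserves were introduced by Hafalir, Yenmez, and Yildirim (2013). Kurata et al.\ (2017) and S\"onmez and Yenmez (2022) study overlapping traits under one-to-one counting, and Ayg\"un and Turhan (2026) study one-to-all counting with hierarchical traits. Carvalho, Pradelski, and Williams (2025) examine the effect of multidimensional identities on representation. Our results give one-to-one counting an optimality property even for a school whose true objective is one-to-all.

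The closest papers are Echenique et al.\ (2026), whose mechanisms attain our bounds, and \c{C}elebi (2023). \c{C}elebi shows that the optimal choices of an institution that values only marginal distributions violate substitutability. Example~\ref{ex:running} is a quantitative version of his example. Hatfield and Milgrom (2005) and Hatfield, Kominers, and Westkamp (2021) relate substitutability conditions on a \emph{given} choice function to stability and strategy-proofness. Here no choice function is given. The mechanism may select any approximately optimal cohort, at random and as a function of all reports.

Kawase and Iwasaki (2020) study the same multiplicative benchmark. For submodular utilities under capacity constraints, they show that a factor of $4$ is always attainable and that factors below $1.28$ need not be. We raise the lower bound to $e/(e-1)$ and match it up to the rounding term.

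Several of our techniques have antecedents. Hiding a valuable element among symmetric look-alikes is used by Immorlica, Mahdian, and Mirrokni (2008) for cross-monotonic cost sharing, and by Indyk et al.\ (2014) and Assadi and Khanna (2018) for distributed coverage, where it yields losses of order roughly $\sqrt q$. We reach $q$ by hiding the look-alikes recursively. Our existence proof finds a fractional solution by a fixed point and then rounds it, in the spirit of Che, Kim, and Kojima (2019) and Nguyen and Vohra (2019). It uses the correlation gap (Calinescu et al., 2007; Agrawal et al., 2012; Yan, 2011), the rounding steps of Gandhi et al.\ (2006), and the exponential potential of Harvey and Olver (2014). The traits in Theorem~\ref{thm:tight} form a variant of the partition systems of Feige (1998).

Section~\ref{sec:model} presents the model. Section~\ref{sec:choice} studies a single school and Section~\ref{sec:market} studies markets. Section~\ref{sec:app} gives applications, and Section~\ref{sec:conc} concludes. The Appendix contains the proofs.

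\section{Model}\label{sec:model}

\subsection{Preliminaries}

Let $\cS$ be a finite set of students. A \emph{value function} is a map $f:2^{\cS}\to\mathbb R_+$ with $f(\varnothing)=0$ whose marginal values $f(S\cup\{s\})-f(S)$ are nonnegative and nonincreasing in $S\not\ni s$. That is, $f$ is monotone and submodular. Let $\Delta(f)=\max_s f(\{s\})$. For a vector $w$, write $w(S)=\sum_{s\in S}w_s$.

For $x\in[0,1]^{\cS}$, the \emph{multilinear extension} $F(x)$ is the expected value of $f$ on a random set that contains each $s$ independently with probability $x_s$. The \emph{concave closure} $f^+(x)$ is the largest expected value of $f$ over all random sets with these marginal probabilities. Let $\kappa(f)$ be the largest $\kappa\le1$ such that $F(x)\ge\kappa f^+(x)$ for all $x$. Its reciprocal is known as the correlation gap.

\subsection{Setup}

A school has a capacity $q\ge1$, a strict priority ranking $\pi$ over $\cS$, and a distributional preference represented by a value function $f$. Its benchmark for an applicant pool $S$ is
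\[
\OPT(S)=\max\{f(T):T\subseteq S,\ |T|\le q\}.
\]
Two students have the same \emph{type} at the school if exchanging their names leaves $f$ unchanged. This is an equivalence relation. A school is \emph{neutral} if $f\equiv0$, in which case all students have the same type.

\begin{definition}
Let $n,d,R$ be positive integers. An \textbf{$(n,d,R)$-school} has capacity $q=nR$ and a finite set of traits $\cT$. Each student $s$ has a set $\tau(s)\subseteq\cT$ of at most $d$ traits, and
\[
f(S)=\sum_{t\in\cT}\min\bigl\{R,\ |\{s\in S:t\in\tau(s)\}|\bigr\}.
\]
\end{definition}

Each trait has a target of $R$ students, and a student counts toward all of her traits. The school in Example~\ref{ex:running} is a $(2,2,R)$-school. As in that example, the targets may sum to more than the capacity, since they describe the same cohort along several dimensions.

\subsection{Choice-Rule Desiderata}

A \emph{choice rule} assigns to each $S\subseteq\cS$ a possibly random set $\Ch(S)\subseteq S$ of at most $q$ students. Let $x_s(S)$ be the probability that $s\in\Ch(S)$.

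\begin{axiom}
A choice rule is \textbf{non-wasteful} if $|\Ch(S)|=\min\{q,|S|\}$ with probability one for every $S$.
\end{axiom}

\begin{axiom}
For $\alpha\in[0,1]$, a choice rule is \textbf{$\alpha$-maximal} if $\E f(\Ch(S))\ge\alpha\OPT(S)$ for every $S$.
\end{axiom}

\begin{axiom}
A choice rule is \textbf{substitutable} if $x_s(S)\ge x_s(S')$ whenever $s\in S\subseteq S'$.
\end{axiom}

Every path-independent rule is substitutable, and so is every lottery over such rules.

\subsection{Two Distributional Choice Rules}

Let $g$ be an additive function or the rank function of a matroid. The \emph{distributional choice rule} of Echenique et al.\ (2026) for $g$ considers the subsets of $S$ of size $\min\{q,|S|\}$ that maximize $g$, and selects among them greedily by priority. We use two instances.

The \emph{scoring rule} takes $g(S)=\sum_{s\in S}f(\{s\})$. It ignores all interactions among students.

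The \emph{one-to-one rule} for an $(n,d,R)$-school creates $R$ reserved seats for each trait. It takes $g(S)$ to be the largest number of students in $S$ who can be placed in distinct seats reserved for traits that they have. This is the rank function of a transversal matroid.

\section{Choice with Intersectional Preferences}\label{sec:choice}

The two rules provide elementary guarantees.

\begin{proposition}\label{prop:simple}
For every school, the scoring rule is $1/q$-maximal. For an $(n,d,R)$-school, the scoring rule is $1/n$-maximal and the one-to-one rule is $1/d$-maximal.
\end{proposition}

Each rule disregards most of the information in $f$, so one might expect a more careful rule to do far better. Let $\beta(n,d,R)$ be the supremum of the $\alpha$ for which every $(n,d,R)$-school has a substitutable, $\alpha$-maximal choice rule.

\begin{theorem}\label{thm:choice}
The following hold, with both limits uniform in $R$.
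\begin{enumerate}[(i)]
\item For fixed $d$, $\beta(n,d,R)\to1/d$ as $n\to\infty$.
\item For fixed $n$, $\beta(n,d,R)\to1/n$ as $d\to\infty$.
\item There is an absolute constant $K$ such that, for all $n,d,R$ and $k=\min\{n,d\}$,
\[
\frac1k\le\beta(n,d,R)\le\frac{K\ln(2k)}{k}.
\]
\end{enumerate}
\end{theorem}

To see the idea, take $R=1$ and plant $n$ students with disjoint sets of traits. Surround each with decoys whose traits come largely from a small common stock. If only one planted student and her decoys apply, the school cannot tell who is planted, so it admits her with small probability. In the full pool the planted students are easy to recognize, but substitutability prevents their chances from rising.

When the common stock is small, each decoy must retain some of the planted student's traits, and the decoys are then valuable themselves. We therefore hide each decoy among decoys of her own, and continue until little of value remains. The next lemma records the outcome. Let $H(M,p,p')$ be the probability that a uniformly random $p$-element subset of an $(M+p)$-element set shares more than $p'$ elements with a given $p$-element subset.

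\begin{lemma}\label{lem:decoy}
Let $M$, $\Lambda$, and $d=p_0>p_1>\dots>p_r$ be positive integers such that $H(M,p_\ell,p_{\ell+1})\le\Lambda^{-2^\ell}$ for $0\le\ell<r$. Then, for all $n$ and $R$,
\begin{equation}\label{eq:decoy}
\beta(n,d,R)\le\frac{M+d}{nd}+\frac{p_r}{d}+\frac{nr}{\Lambda}.
\end{equation}
\end{lemma}

The three terms account for the common stock, the traits retained by the last generation of decoys, and the chance that a hidden student is admitted.

\section{Market Design with Intersectional Preferences}\label{sec:market}

A \emph{market} consists of finitely many students and schools, where school $c$ has primitives $(q_c,\pi_c,f_c)$. These are known to the designer. Each student $s$ has a private strict preference $P_s$ over the schools and the outside option $\varnothing$. We describe a preference by listing the acceptable schools in order.

A \emph{matching} $\mu$ assigns each student to a school or to $\varnothing$ and respects capacities. The \emph{demand} for $c$ is
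\[
D_c(\mu)=\{s:\mu(s)=c\text{ or }c\mathrel{P_s}\mu(s)\}.
\]

\begin{axiom}
A matching $\mu$ is \textbf{regular} if it satisfies the following conditions.
\begin{enumerate}[(i)]
\item \emph{Individual rationality}: no student prefers $\varnothing$ to her assignment.
\item \emph{Non-wastefulness}: if $c\mathrel{P_s}\mu(s)$, then $|\mu^{-1}(c)|=q_c$.
\item \emph{No justified envy within types}: if $c\mathrel{P_s}\mu(s)$, $\mu(s')=c$, and $s$ and $s'$ have the same type at $c$, then $s'\mathrel{\pi_c}s$.
\end{enumerate}
\end{axiom}

The first two conditions are those of Echenique et al.\ (2026). The third is weaker than their envy axiom, which makes our impossibility results stronger.

A \emph{mechanism} maps each preference profile to a lottery over matchings. It is regular if it uses only regular matchings.

\begin{axiom}
A mechanism is \textbf{$\alpha$-maximal} if $\E f_c(\mu^{-1}(c))\ge\alpha\,\E\OPT_c(D_c(\mu))$ for every school $c$ at every profile.
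\end{axiom}

\begin{axiom}
A mechanism is \textbf{strategy-proof} if, for every student, every profile, and every $i$, no misreport raises her probability of receiving one of her $i$ most preferred options.
\end{axiom}

Equivalently, truthful reporting is a dominant strategy for all cardinal utilities. For deterministic mechanisms this is the usual definition.

A mechanism need not be built from choice rules. Its decision at one school may depend on how students rank the other schools. Nevertheless, strategy-proofness forces a substitutable rule to appear.

\begin{proposition}\label{prop:reduction}
Every school can be embedded in a market, by adding one-seat neutral schools and students who contribute nothing to its value, so that the following holds. If the market has a regular, strategy-proof, $\alpha$-maximal mechanism, then the school has a non-wasteful, substitutable, $\alpha$-maximal choice rule.
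\end{proposition}

Let $\gamma(n,d,R)$ be the supremum of the $\alpha$ for which every market of $(n,d,R)$-schools and neutral schools has a regular, strategy-proof, $\alpha$-maximal mechanism. We can now state the main result.

\begin{theorem}\label{thm:sp}
For all $n,d,R$ and $k=\min\{n,d\}$,
\[
\frac1k\le\gamma(n,d,R)\le\frac{K\ln(2k)}{k}.
\]
The lower bound is achieved by deferred acceptance with the one-to-one rule if $d\le n$, and with the scoring rule otherwise. Uniformly in $R$,
\[
\lim_{n\to\infty}\gamma(n,d,R)=\frac1d
\qquad\text{and}\qquad
\lim_{d\to\infty}\gamma(n,d,R)=\frac1n.
\]
Moreover, for each $q$, all markets with capacities at most $q$ and arbitrary value functions have a regular, strategy-proof, $\alpha$-maximal mechanism if and only if $\alpha\le1/q$.
\end{theorem}

The upper bounds require only one school with a distributional objective, and they hold whatever its priority ranking is.

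\subsection{Matching without Strategy-Proofness}

Complementarities obstruct both stability and strategy-proofness. The next result shows that the first obstruction is much milder. Let
\[
\kappa_R=1-\frac{R^Re^{-R}}{R!}\ \ge\ 1-\frac1{\sqrt{2\pi R}}.
\]
Every value function has $\kappa(f)\ge\kappa_1=1-1/e$, and every $(n,d,R)$-school has $\kappa(f)\ge\kappa_R$ (see Appendix A).

\begin{theorem}\label{thm:exist}
Suppose that at most $m\ge1$ schools have non-additive value functions. At every preference profile there is a regular matching $\mu$ such that, for every school $c$,
\[
f_c(\mu^{-1}(c))\ \ge\ \kappa(f_c)\OPT_c(D_c(\mu))-\Delta(f_c)\sqrt{8q_c\ln m}.
\]
Schools with additive value functions attain their benchmarks exactly.
\end{theorem}

The last term is zero if $m=1$. In general it is the value of at most $\sqrt{8q_c\ln m}$ students, out of $q_c$.

The matching has a familiar form. Each school gives every type a score, and no student it turns away has a higher score than a student it admits. The scores, however, are determined by a fixed point and depend on the reported preferences.

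\begin{theorem}\label{thm:tight}
For every $R$ and $\alpha>\kappa_R$, there are $n$ and $d$, a market consisting of one $(n,d,R)$-school $c$ and one-seat neutral schools, and a profile at which every regular matching has $f_c(\mu^{-1}(c))<\alpha\OPT_c(D_c(\mu))$.
\end{theorem}

\section{Applications}\label{sec:app}

\subsection{Two Binary Attributes}

The markets behind Theorem~\ref{thm:sp} use many traits, but a gap appears already with four. Apply Proposition~\ref{prop:reduction} to the school in Example~\ref{ex:running}. For every $R$, no regular strategy-proof mechanism in the resulting market guarantees more than $7/8$. By Theorem~\ref{thm:exist}, the same market always has a regular matching that delivers at least $1-1/\sqrt{2\pi R}$. The cost of stability vanishes as the school grows, while the cost of strategy-proofness does not.

\subsection{How to Count an Intersectional Student}

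If the targets sum to at most $q$, one-to-one counting loses nothing, as the proof of Proposition~\ref{prop:simple} shows. If they sum to more, the school can meet them only through students who advance several targets at once. It is then tempting to amend the one-to-one rule with bonuses, fractional counting, or lotteries. Theorem~\ref{thm:sp} shows that no amendment preserving regularity and strategy-proofness improves the limiting guarantee of $1/d$. A case for such an amendment must rest on knowledge of the applicants' traits or preferences.

\subsection{Approximate Stability}

Kawase and Iwasaki (2020) call an individually rational matching \emph{$a$-stable} if $\OPT_c(D_c(\mu))\le a f_c(\mu^{-1}(c))$ for every $c$. With one submodular school and any number of additive schools, Theorem~\ref{thm:exist} gives an $e/(e-1)$-stable matching. The proof of Theorem~\ref{thm:tight} shows that no smaller factor is always attainable, even without regularity. The threshold for these markets is therefore exactly $e/(e-1)$. With several submodular schools, the same factor holds up to the additive term in Theorem~\ref{thm:exist}.

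\section{Conclusion}\label{sec:conc}

Intersectional objectives with diminishing returns are largely compatible with stability. Under strategy-proofness, their worst-case performance is essentially that of two rules that ignore the interactions among traits or among students. The matroidal and score-based rules of Echenique et al.\ (2026) are thus asymptotically optimal even for preferences well outside the class that they implement exactly.

Our impossibility results concern the worst case and use many small schools. They do not preclude good performance on typical data. We leave open the logarithmic gap in Theorem~\ref{thm:sp} when $n$ and $d$ grow together, whether the additive term in Theorem~\ref{thm:exist} can be removed, and whether strategy-proof mechanisms that leave seats empty can do better.

\clearpage
\section*{Appendix}

\subsection*{Appendix A. Useful Results}

We use the following known facts. Here $\one_s$ is the unit vector of student $s$.

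\begin{enumerate}[({A}1)]
\item If $g$ is additive or a matroid rank function, its distributional choice rule is path independent. Deferred acceptance based on such rules is strategy-proof, individually rational, and non-wasteful. Each school's cohort maximizes $g_c$ among the subsets of $D_c(\mu)$ of size $\min\{q_c,|D_c(\mu)|\}$. If replacing an admitted student $s'$ by $s\in D_c(\mu)\setminus\mu^{-1}(c)$ does not lower $g_c$, then $s'\mathrel{\pi_c}s$ (Echenique et al., 2026, Propositions 3 and 5 and Theorems 3 and 5).

\item The multilinear extension of a submodular function is convex along every direction $\one_s-\one_{s'}$ (Calinescu et al., 2007).

\item Every value function has $\kappa(f)\ge1-1/e$ (Calinescu et al., 2007; Agrawal et al., 2012). The function $S\mapsto\min\{R,|S|\}$ has $\kappa\ge\kappa_R$, and $\E\min\{R,\mathrm{Bin}(q,R/q)\}\to R\kappa_R$ as $q\to\infty$ (Yan, 2011, Section 4.2).
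\end{enumerate}

The multilinear extension of a sum is the sum of the extensions, and the concave closure of a sum is at most the sum of the closures. Hence (A3) gives $\kappa(f)\ge\kappa_R$ for every $(n,d,R)$-school.

\begin{lemma}\label{lem:scores}
For every value function $f$ and $x\in[0,1]^{\cS}$, there is $w\in[0,\Delta(f)]^{\cS}$, constant on types, such that
\begin{equation}\label{eq:cert}
\kappa(f)f(T)-w(T)\le F(x)-w\cdot x\qquad\text{for all }T\subseteq\cS.
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar x$ be obtained by averaging $x$ within each type. By symmetry and (A2), replacing two coordinates of the same type by their mean does not increase $F$. Repeatedly averaging the largest and smallest coordinates of each type converges to $\bar x$, so $F(\bar x)\le F(x)$.

By linear programming duality,
\[
f^+(\bar x)=\min\{a+b\cdot\bar x:\ a+b(T)\ge f(T)\text{ for all }T\}.
\]
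Take an optimal $(a,b)$. If $b_s>\Delta(f)$, lower it to $\Delta(f)$. This preserves feasibility because marginal values are at most $\Delta(f)$. If $b_s<0$, replace $a$ by $a+b_s$ and $b_s$ by $0$. This preserves feasibility because $f$ is monotone. Neither change raises the objective. Averaging over the permutations that preserve every type then makes $b$ constant on types, so that $b\cdot\bar x=b\cdot x$. With $\kappa=\kappa(f)$ and $w=\kappa b$,
\[
\kappa f(T)-w(T)\le\kappa a=\kappa f^+(\bar x)-w\cdot x\le F(x)-w\cdot x.\qedhere
\]
\end{proof}

The next lemma is a version of the estimator of Harvey and Olver (2014).

\begin{lemma}\label{lem:exp}
Let $g$ be a value function with marginal values at most $\delta$ and multilinear extension $G$. Fix $x\in[0,1]^{\cS}$ and $\eta>0$, and let $\Psi$ be the multilinear extension of $\psi(T)=\exp\bigl(\eta(G(x)-g(T))\bigr)$. Then $\Psi$ is concave along every direction $\one_s-\one_{s'}$, and $\Psi(x)\le\exp\bigl(\tfrac12\eta^2\delta^2\sum_sx_s\bigr)$.
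\end{lemma}

\begin{proof}
For $s\notin T$,
\[
\psi(T)-\psi(T\cup\{s\})=\psi(T)\bigl(1-e^{-\eta(g(T\cup\{s\})-g(T))}\bigr).
\]
Both factors are nonnegative and nonincreasing in $T$. So $-\psi$ is submodular, and (A2) gives the first claim.

For the second, reveal the independent membership indicators $X_s$ one at a time. Revealing $X_s$ changes the conditional expectation of $g$ by $(X_s-x_s)\delta_s$, where $\delta_s\in[0,\delta]$ depends only on earlier indicators. Conditionally on these,
\[
\E e^{-\eta\delta_s(X_s-x_s)}\le\exp\bigl(x_s(\eta\delta_s-1+e^{-\eta\delta_s})\bigr)\le\exp\bigl(\tfrac12x_s\eta^2\delta^2\bigr).
\]
Iterating over $s$ proves the claim.
\end{proof}

\subsection*{Appendix B. Proofs of Lemmas and Propositions}

\begin{proof}[Proof of Proposition~\ref{prop:simple}]
If $|S|\le q$, both rules admit everyone, so let $|S|>q$. By submodularity, the total score of the cohort chosen by the scoring rule is at least $\OPT(S)$. Its best member therefore has value at least $\OPT(S)/q$. At an $(n,d,R)$-school, its $R$ best members have total score at least $\OPT(S)/n$. Their value equals their total score, because $R$ students cannot exceed any target.

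Now let $g$ be the rank function of the one-to-one rule. For any set $T$, place a largest possible subset $I\subseteq T$ in reserved seats. For each trait, either all $R$ seats are filled or no student in $T\setminus I$ has the trait. In both cases the trait contributes equally to $f(I)$ and $f(T)$. Hence
\[
g(T)\le f(T)=f(I)\le d\,g(T),
\]
and any maximizer of $g$ has value at least $\OPT(S)/d$. If there are at most $q$ reserved seats, the chosen cohort contains such a set $I$ for the whole pool $S$, so its value is $f(S)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decoy}]
Let $L_\ell=\Lambda^{2^\ell}$. For each $\ell<r$, take a set $V_\ell$ of size $M+p_\ell$ and a maximal family of $p_\ell$-element subsets whose pairwise intersections have size at most $p_{\ell+1}$. Every $p_\ell$-element subset of $V_\ell$ meets some member in more than $p_{\ell+1}$ elements. So the family has at least $1/H(M,p_\ell,p_{\ell+1})\ge L_\ell$ members. Fix $L_\ell$ of them, $U^\ell_1,\dots,U^\ell_{L_\ell}$.

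\medskip\noindent\textit{The school.}
Let $\cT$ be the disjoint union of a common stock $C$ of size $M+d$ and sets $T_1,\dots,T_n$ of size $d$. Call a $d$-element subset of $\cT$ an \emph{identity}. For each identity there are $R$ students with exactly those traits.

Fix a substitutable, $\alpha$-maximal choice rule. For a collection $\mathcal A$ of identities and $B\in\mathcal A$, let $z(B\mid\mathcal A)$ be the expected number of admitted students with identity $B$ when the pool consists of all students with identities in $\mathcal A$. Then
\begin{equation}\label{eq:z}
\sum_{B\in\mathcal A}z(B\mid\mathcal A)\le q,
\qquad
z(B\mid\mathcal A')\le z(B\mid\mathcal A)\quad\text{if }B\in\mathcal A\subseteq\mathcal A'.
\end{equation}

\medskip\noindent\textit{The pool.}
We label a forest with $n$ roots in which each node at depth $\ell<r$ has $L_\ell-1$ children. A node at depth $\ell$ receives a label $(B,A)$, where $B$ is an identity, $B\setminus C\subseteq A\subseteq B$, and $|A|=p_\ell$. Root $i$ receives $(T_i,T_i)$.

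Consider a node with label $(B,A)$ at depth $\ell<r$. Choose a set $E\subseteq C\setminus B$ of size $M$. Draw $\iota$ uniformly from $\{1,\dots,L_\ell\}$, independently of earlier draws, and choose a bijection $\theta:V_\ell\to A\cup E$ with $\theta(U^\ell_\iota)=A$. Define
\[
B_u=(B\setminus A)\cup\theta(U^\ell_u),\qquad u=1,\dots,L_\ell.
\]
These identities are distinct, and $B_\iota=B$. For $u\ne\iota$, the set $B_u\setminus C$ lies in $\theta(U^\ell_u\cap U^\ell_\iota)$, so it has at most $p_{\ell+1}$ elements. Extend it to a set $A_u\subseteq B_u$ of size $p_{\ell+1}$. The children receive the labels $(B_u,A_u)$ with $u\ne\iota$.

Finally, draw an independent, uniformly random permutation $\sigma$ of $\cT$. Let $\mathcal A^*$ consist of the identities $\sigma B$ of all nodes.

\medskip\noindent\textit{Nodes at depth below $r$ are rarely admitted.}
Fix a node at depth $\ell<r$, and condition on all choices other than $\sigma$. The pair $(\sigma(B\setminus A),\sigma\circ\theta)$ is uniformly distributed over the pairs consisting of a $(d-p_\ell)$-element subset of $\cT$ and an injection of $V_\ell$ into its complement. This distribution does not depend on the conditioning. Hence the list $(\sigma B_1,\dots,\sigma B_{L_\ell})$ is independent of $\iota$. All its members belong to $\mathcal A^*$, so \eqref{eq:z} gives
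\[
\E z(\sigma B\mid\mathcal A^*)\le\E z\bigl(\sigma B_\iota\mid\{\sigma B_1,\dots,\sigma B_{L_\ell}\}\bigr)\le\frac q{L_\ell}.
\]
There are at most $nL_0\cdots L_{\ell-1}=nL_\ell/\Lambda$ nodes at depth $\ell$. So, in expectation, at most $qnr/\Lambda$ admitted students have the identity of a node at depth less than $r$.

\medskip\noindent\textit{The value.}
The traits in $\sigma C$ contribute at most $R(M+d)$. Each student just counted has at most $d$ other traits. Every other admitted student has the identity of a node at depth $r$, and so has at most $p_r$ traits outside $\sigma C$. The expected value of the admitted cohort is therefore at most
\[
R(M+d)+qp_r+\frac{dqnr}{\Lambda}.
\]
In every realization, the $q$ students with identities $\sigma T_1,\dots,\sigma T_n$ have value $qd$. The displayed expression is thus at least $\alpha qd$. Dividing by $qd=nRd$ gives \eqref{eq:decoy}.
\end{proof}

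\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let $c$ be the school. Call the members of its student set $\cS$ \emph{applicants}, and let $N=|\cS|$. For each applicant $j$, add a \emph{helper} student $y_j$ and one-seat neutral schools $h_j$ and $u_j$. Add also one-seat neutral schools $v_1,\dots,v_N$.

School $h_j$ ranks all applicants other than $j$ above $y_j$, and $y_j$ above $j$. The schools $u_j$ and $v_i$ rank all applicants above all helpers. Remaining priorities are arbitrary. In a regular matching, if a student prefers one of the added schools to her assignment, then its seat is held by a student of higher priority who lists it.

For $S\subseteq\cS$, let $P(S)$ be the following profile. Each applicant $j$ reports $(h_j,c,v_1,\dots,v_N)$. Helper $y_j$ reports $(h_j)$ if $j\in S$ and $(u_j)$ otherwise. In a regular matching, $h_j$ goes to $y_j$ if $j\in S$ and to $j$ otherwise. Hence $D_c=S$.

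Given a regular, strategy-proof, $\alpha$-maximal mechanism, let $\Ch(S)$ be the cohort of $c$ at $P(S)$. This rule is non-wasteful and $\alpha$-maximal. It remains to show that $x_s(S)\ge x_s(S\cup\{j\})$ for $s\in S$ and $j\notin S$. If $|S|\le q$, then $x_s(S)=1$. So let $r=|S|-q\ge1$.

Starting from $P(S)$, we vary only the reports of $s$ and $y=y_j$. Student $s$ makes her original report, or $(h_s,c,u_j)$, or $(h_s,c,h_j)$. The helper makes one of the reports
\[
Y_1=(u_j),\qquad Y_2=(v_r,u_j),\qquad Y_3=(v_r,h_j),\qquad Y_4=(h_j).
\]
At all these profiles, each $i\in S$ loses $h_i$ to her helper, so $S\subseteq D_c\subseteq S\cup\{j\}$ and $c$ is full. The three reports of $s$ begin with $(h_s,c)$, and she never receives $h_s$. By strategy-proofness, her probability of admission to $c$ is the same under all three. Call it $a_i$ when the helper reports $Y_i$. Then $a_1=x_s(S)$ and $a_4=x_s(S\cup\{j\})$. We show that $a_1\ge a_2\ge a_3\ge a_4$.

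Suppose that $s$ makes one of her two modified reports. Let $t$ be the number of students in $D_c\setminus\{s\}$ who are not admitted to $c$. Then $t=|D_c|-q$ if $s$ is admitted, and $t=|D_c|-q-1$ otherwise. These $t$ applicants rank $v_1,\dots,v_N$ in order and have priority over the helpers, so they occupy $v_1,\dots,v_t$. Thus, \emph{when $y$ ranks $v_r$ first, she receives it if and only if $t<r$.} In particular, she never receives $v_r$ when $s$ is admitted.

\medskip\noindent\textit{Case 1: $s$ reports $(h_s,c,u_j)$.}
Under $Y_1$ and $Y_2$, only $j$ lists $h_j$, so $D_c=S$. If $s$ is admitted, $y$ receives $u_j$. Otherwise $s$ receives $u_j$ and $t=r-1$, so that under $Y_2$ the helper receives $v_r$.

The helper therefore receives $u_j$ with probability $a_1$ under $Y_1$ and $a_2$ under $Y_2$. Strategy-proofness at the true preference $Y_1$ gives $a_1\ge a_2$. She receives $v_r$ with probability $1-a_2$ under $Y_2$ and at most $1-a_3$ under $Y_3$. Strategy-proofness at $Y_3$ gives $a_2\ge a_3$.

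\medskip\noindent\textit{Case 2: $s$ reports $(h_s,c,h_j)$.}
Let the helper report $Y_3$ or $Y_4$. If $s$ is admitted, $y$ does not receive $v_r$, so she receives $h_j$. Otherwise $s$ receives $h_j$. Then $j\in D_c$ and $t=r$, so $y$ is unmatched.

The helper therefore receives one of $v_r$ and $h_j$ with probability $a_3$ under $Y_3$ and $a_4$ under $Y_4$. Strategy-proofness at $Y_3$ gives $a_3\ge a_4$.
\end{proof}

\subsection*{Appendix C. Proofs of Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:choice}]
Proposition~\ref{prop:simple} and (A1) give $\beta\ge1/\min\{n,d\}$. By definition, $\beta\le1$ and $\beta$ is nonincreasing in $d$. We may assume $d\ge2$. The upper bounds follow from Lemma~\ref{lem:decoy}, with parameters that do not depend on $R$. A union bound over subsets of size $p'+1$ gives
\begin{equation}\label{eq:H}
H(M,p,p')\le\binom p{p'+1}\Bigl(\frac pM\Bigr)^{p'+1}\le\Bigl(\frac{ep^2}{(p'+1)M}\Bigr)^{p'+1}.
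\end{equation}

\medskip\noindent\textit{Part (i).}
Let $a=\lceil n^{2/3}\rceil$, $M=d^2a$, $\Lambda=a^2$, $r=1$, and $p_1=1$. By \eqref{eq:H}, $H(M,d,1)\le d^4/M^2=1/\Lambda$. Hence
\begin{equation}\label{eq:i}
\beta\le\frac{da+1}n+\frac1d+\frac n{a^2}\le\frac1d+3dn^{-1/3}.
\end{equation}

\medskip\noindent\textit{Part (ii).}
Fix an integer $a\ge2$, and let $r=4(a-1)$ and $\Lambda=4a^2n$. For a large integer $b$, let $d=4ab$, $M=4b$, and $p_\ell=d-\ell b$, so that $p_r=M$.

For $M\le p\le d$, the overlap in the definition of $H$ is hypergeometric. Its variance is at most $d$, and its mean is
\[
\frac{p^2}{M+p}=p-\frac{pM}{M+p}\le p-2b.
\]
By Chebyshev's inequality, $H(M,p,p-b)\le d/b^2=4a/b$. This is at most $\Lambda^{-2^r}$ for large $b$, and then Lemma~\ref{lem:decoy} gives $\beta\le1/n+3/a$. The bound persists for all larger $d$ by monotonicity, and $a$ was arbitrary.

\medskip\noindent\textit{Part (iii).}
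By monotonicity, we may assume $d\le n$, so that $k=d$. If $n\ge d^6$, then \eqref{eq:i} gives $\beta\le4/d$. So assume $n<d^6$. By enlarging $K$, we may also assume that $n$ exceeds any given absolute constant. Let
\[
M=30n,\qquad\Lambda=n^3,\qquad\lambda=\lceil2\ln M\ln\Lambda\rceil,\qquad p^*=\lceil2\lambda/\ln M\rceil.
\]

Start from $p_0=d$. While $p_\ell>\lambda$, let $p_{\ell+1}=\max\{\lfloor e^2p_\ell^2/M\rfloor,\lambda\}$. The sequence is strictly decreasing because $e^2d/M<1/e$. By \eqref{eq:H}, each such step has $H(M,p_\ell,p_{\ell+1})\le e^{-\lambda}$.

If $p_\ell>\lambda$, then all earlier steps used the first term of the maximum, so each of them replaced $e^2p/M$ by at most its square. Hence $1/M\le e^2p_\ell/M\le e^{-2^\ell}$, and $2^\ell\le\ln M$. The first index $\ell$ with $p_\ell\le\lambda$ therefore satisfies $2^\ell\le2\ln M$.

At that index, stop if $p_\ell\le p^*$. Otherwise let $p_{\ell+1}=p^*$ and then stop. Since $e\lambda^2\le\sqrt M$ for large $n$, \eqref{eq:H} gives $H(M,p_\ell,p^*)\le M^{-p^*/2}\le e^{-\lambda}$.

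Every step thus has $2^\ell\le2\ln M$ and $H(M,p_\ell,p_{\ell+1})\le e^{-\lambda}\le\Lambda^{-2^\ell}$. Also $r\le d\le n$ and $p_r\le p^*$. Lemma~\ref{lem:decoy} gives $\beta\le(32+p^*)/d$. Finally, $p^*=O(\ln n)=O(\ln d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
Proposition~\ref{prop:reduction} gives $\gamma\le\beta$, since an $(n,d,R)$-school remains one when students without traits are added.

For the lower bound, run deferred acceptance with the stated rules, taking $g_c\equiv0$ at neutral schools. By (A1), it is strategy-proof, individually rational, and non-wasteful, and each cohort maximizes $g_c$ within the school's demand. The proof of Proposition~\ref{prop:simple} applies to any such maximizer and gives the stated guarantee.

It remains to check envy within types. By (A1), it suffices that exchanging two students of the same type leaves $g_c$ unchanged. This is immediate for the scoring rule. For the one-to-one rule, a set $I$ can be placed in reserved seats if and only if $f_c(T)\ge|T|$ for all $T\subseteq I$. Necessity is clear. Sufficiency follows from Hall's theorem, because the students in $T$ are together eligible for at least $f_c(T)$ seats. So every symmetry of $f_c$ is a symmetry of $g_c$.

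Thus $1/k\le\gamma\le\beta$, and Theorem~\ref{thm:choice} gives the bounds and the limits. For the last claim, deferred acceptance with scoring rules guarantees $1/q$. No larger guarantee is possible because $\gamma(q,d,1)\to1/q$, and the markets of Proposition~\ref{prop:reduction} that establish this have capacities at most $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Write $\Delta_c=\Delta(f_c)$ and $N=|\cS|$. For a non-additive school, let $W_c(x)$ be the set of vectors satisfying the conclusion of Lemma~\ref{lem:scores} for $f_c$ and $x$. For an additive school, let $W_c(x)$ contain only the vector $(f_c(\{s\}))_s$. In both cases, $W_c$ has nonempty convex values and a closed graph.

\medskip\noindent\textit{Step 1: A fractional matching.}
Let $\rho_c:\cS\to\{1,\dots,N\}$ be the bijection that gives higher numbers to students of higher priority at $c$. Fix $\varepsilon>0$. Given scores $w_c\in[0,\Delta_c]^{\cS}$ and cutoffs $\xi_c\in[0,\Delta_c+\varepsilon N]$, define
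\[
a_{sc}=\min\Bigl\{1,\max\Bigl\{0,\frac{w_{cs}+\varepsilon\rho_c(s)-\xi_c}{\varepsilon}\Bigr\}\Bigr\}.
\]
Suppose that each school $c$ independently offers $s$ a seat with probability $a_{sc}$, and that she takes her best option among the offers and $\varnothing$. Let $x_{so}$ be the probability that she takes option $o$, and let $x_c=(x_{sc})_s$. These probabilities are continuous in $(w,\xi)$.

Map each $w_c$ to $W_c(x_c)$, and each $\xi_c$ to the projection of $\xi_c+\sum_sx_{sc}-q_c$ onto its interval. Kakutani's theorem gives a fixed point. There, $\xi_c$ is not at its upper limit, since $x_c$ would then be zero. Hence $\sum_sx_{sc}\le q_c$, with equality if $\xi_c>0$.

Say that $s$ \emph{wants} $c$ if $x_{so}>0$ for some $o$ with $c\mathrel{P_s}o$. In that case $a_{sc}<1$, so $\xi_c>0$. If in addition $x_{s'c}>0$, then $a_{s'c}>0$, and so
\[
w_{cs'}+\varepsilon\rho_c(s')>\xi_c>w_{cs}+\varepsilon\rho_c(s)-\varepsilon.
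\]
If $s\ne s'$ have the same type, their scores are equal, and this forces $s'\mathrel{\pi_c}s$.

Let $\varepsilon\to0$ along a sequence on which $(x,w)$ converges. An entry that is positive in the limit is eventually positive. The limit therefore respects capacities, uses only acceptable schools and $\varnothing$, has $w_c\in W_c(x_c)$, and satisfies the following.
\begin{enumerate}[(a)]
\item If some student wants $c$, then $c$ is \emph{full}: $\sum_sx_{sc}=q_c$.
\item If $s$ wants $c$ and $x_{s'c}>0$, then $w_{cs'}\ge w_{cs}$. If moreover $s\ne s'$ have the same type at $c$, then $s'\mathrel{\pi_c}s$.
\end{enumerate}

\medskip\noindent\textit{Step 2: Rounding.}
Fix $\theta>0$. For each full, non-additive school, let
\[
g_c(T)=f_c(T)+\Delta_c|T|-w_c(T).
\]
This is a value function with marginal values at most $2\Delta_c$. Apply Lemma~\ref{lem:exp} to $g_c$ and $x_c$ with $\eta_c=\theta/(\Delta_c\sqrt{q_c})$, and let $\Psi_c$ be the resulting function. For a fractional matching $z$, let $\Phi(z)$ be the sum of $\Psi_c(z_c)$ over these schools. Then $\Phi(x)\le me^{2\theta^2}$.

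Start from $z=x$. Consider the bipartite graph between students and options whose edges are the non-integer entries of $z$. If it has an edge, take a simple cycle or, if there is none, a maximal path. Add and subtract a common amount on alternate edges, keeping all entries in $[0,1]$.

An endpoint of a maximal path has exactly one non-integer entry, so its total is not an integer. It is therefore neither a student nor a full school, and if it is a school, its total remains within capacity. All other totals are unchanged. The vector of each full school either is unchanged or moves along a direction $\one_s-\one_{s'}$.

By Lemma~\ref{lem:exp}, $\Phi$ is concave in the amount added. At one end of the feasible interval, $\Phi$ is therefore no larger than before, and one more entry is an integer. Move there and repeat. The process ends at a matching $\mu$ that uses only pairs with $x_{so}>0$, fills every full school, and has $\Phi\le me^{2\theta^2}$.

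Write $B_c=\mu^{-1}(c)$. Each term of $\Phi$ is positive, and $|B_c|=q_c=\sum_sx_{sc}$ at a full school. So every full, non-additive school satisfies
\[
\bigl(F_c(x_c)-w_c\cdot x_c\bigr)-\bigl(f_c(B_c)-w_c(B_c)\bigr)\le\Delta_c\sqrt{q_c}\,\frac{\ln m+2\theta^2}{\theta}.
\]
If $m>1$, take $\theta=\sqrt{(\ln m)/2}$. If $m=1$, let $\theta\to0$ along a sequence on which the matching is constant. In both cases we obtain a matching with
\begin{equation}\label{eq:round}
F_c(x_c)-w_c\cdot x_c\le f_c(B_c)-w_c(B_c)+\Delta_c\sqrt{8q_c\ln m}.
\end{equation}

\medskip\noindent\textit{Step 3: The guarantee.}
If $c\mathrel{P_s}\mu(s)$, then $s$ wants $c$. So $\mu$ is regular by (a) and (b). If $c$ is not full, then $D_c(\mu)=B_c$ and $c$ attains its benchmark.

Let $c$ be full, and let $T\subseteq D_c(\mu)$ with $|T|\le q_c$. By (b), $B_c$ consists of $q_c$ students with the highest scores in $D_c(\mu)$. Scores are nonnegative, so $w_c(T)\le w_c(B_c)$. For an additive school, this says that $f_c(T)\le f_c(B_c)$. For any other school, \eqref{eq:cert} and \eqref{eq:round} give
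\[
\kappa(f_c)f_c(T)\le w_c(B_c)+F_c(x_c)-w_c\cdot x_c\le f_c(B_c)+\Delta_c\sqrt{8q_c\ln m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $c$ have capacity $q=nR$. The students are the pairs $(i,j)$ with $0\le i\le q$ and $1\le j\le q$. Those with first coordinate $i$ form \emph{chain} $i$. For $2\le j\le q$, a one-seat neutral school $h_{i,j}$ ranks $(i,j-1)$ above $(i,j)$. Student $(i,j)$ has the preference $(h_{i,j},c,h_{i,j+1})$, with undefined schools omitted.

Consider a regular matching. If $(i,j)$ is not assigned to $h_{i,j+1}$, then $(i,j+1)$ is, by non-wastefulness. So once a member of a chain is admitted to $c$, all later members receive their first choices. School $c$ thus admits at most one student from each chain.

There are $q+1$ chains, so some chain $i$ has no admitted member. Then $(i,1)$ takes $h_{i,2}$ by priority, $(i,2)$ takes $h_{i,3}$, and so on. Hence all of chain $i$ lies in $D_c(\mu)$.

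Let the traits be the tuples $(A_0,\dots,A_q)$ of $R$-element subsets of $\{1,\dots,q\}$. Student $(i,j)$ has such a trait if $j\in A_i$. This defines an $(n,d,R)$-school with $d=|\cT|/n$. A whole chain contains exactly $R$ students with each trait, so $\OPT_c(D_c(\mu))=R|\cT|$. Students from different chains have a uniformly random trait independently, each with probability $R/q$. Therefore
\[
\frac{f_c(\mu^{-1}(c))}{\OPT_c(D_c(\mu))}\le\frac{\E\min\{R,\mathrm{Bin}(q,R/q)\}}{R}.
\]
By (A3), the right side is less than $\alpha$ for large $n$.

For the claim in Section~\ref{sec:app}, take $R=1$ and give $h_{i,j}$ additive values of $2$ for $(i,j-1)$ and $1$ for $(i,j)$. In an $a$-stable matching with $a<2$, each $h_{i,j}$ holds the better of the students who demand it. The argument above then applies unchanged. So for any $a<e/(e-1)$ and large $n$, no $a$-stable matching exists.
\end{proof}

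\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Agrawal, S., Y. Ding, A. Saberi, and Y. Ye (2012): ``Price of Correlations in Stochastic Optimization,'' \emph{Operations Research}, 60.
\item Assadi, S. and S. Khanna (2018): ``Tight Bounds on the Round Complexity of the Distributed Maximum Coverage Problem,'' \emph{Proceedings of SODA}.
\item Ayg\"un, O. and B. Turhan (2026): ``Affirmative Action in India with Hierarchical Reservations,'' arXiv:2602.09189.
\item Calinescu, G., C. Chekuri, M. P\'al, and J. Vondr\'ak (2007): ``Maximizing a Submodular Set Function Subject to a Matroid Constraint,'' \emph{Proceedings of IPCO}.
\item Carvalho, J.-P., B. Pradelski, and C. Williams (2025): ``Intersectionality: Affirmative Action with Multidimensional Identities,'' \emph{Management Science}.
\item \c{C}elebi, O. (2023): ``Diversity Preferences, Affirmative Action and Choice Rules,'' arXiv:2310.14442.
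\item Che, Y.-K., J. Kim, and F. Kojima (2019): ``Stable Matching in Large Economies,'' \emph{Econometrica}, 87.
\item Echenique, F., T. Mekonnen, and M. B. Yenmez (2026): ``Distributional Preferences for Market Design,'' arXiv:2602.08035.
\item Feige, U. (1998): ``A Threshold of $\ln n$ for Approximating Set Cover,'' \emph{Journal of the ACM}, 45.
\item Gandhi, R., S. Khuller, S. Parthasarathy, and A. Srinivasan (2006): ``Dependent Rounding and Its Applications to Approximation Algorithms,'' \emph{Journal of the ACM}, 53.
\item Hafalir, I. E., M. B. Yenmez, and M. A. Yildirim (2013): ``Effective Affirmative Action in School Choice,'' \emph{Theoretical Economics}, 8.
\item Harvey, N. J. A. and N. Olver (2014): ``Pipage Rounding, Pessimistic Estimators and Matrix Concentration,'' \emph{Proceedings of SODA}.
\item Hatfield, J. W., S. D. Kominers, and A. Westkamp (2021): ``Stability, Strategy-Proofness, and Cumulative Offer Mechanisms,'' \emph{Review of Economic Studies}, 88.
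\item Hatfield, J. W. and P. R. Milgrom (2005): ``Matching with Contracts,'' \emph{American Economic Review}, 95.
\item Immorlica, N., M. Mahdian, and V. S. Mirrokni (2008): ``Limitations of Cross-Monotonic Cost-Sharing Schemes,'' \emph{ACM Transactions on Algorithms}, 4.
\item Indyk, P., S. Mahabadi, M. Mahdian, and V. S. Mirrokni (2014): ``Composable Core-Sets for Diversity and Coverage Maximization,'' \emph{Proceedings of PODS}.
\item Kawase, Y. and A. Iwasaki (2020): ``Approximately Stable Matchings with General Constraints,'' \emph{Proceedings of AAMAS}; arXiv:1907.04163.
\item Kurata, R., N. Hamada, A. Iwasaki, and M. Yokoo (2017): ``Controlled School Choice with Soft Bounds and Overlapping Types,'' \emph{Journal of Artificial Intelligence Research}, 58.
\item Nguyen, T. and R. Vohra (2019): ``Stable Matching with Proportionality Constraints,'' \emph{Operations Research}, 67.
\item S\"onmez, T. and M. B. Yenmez (2022): ``Affirmative Action in India via Vertical, Horizontal, and Overlapping Reservations,'' \emph{Econometrica}, 90.
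\item Yan, Q. (2011): ``Mechanism Design via Correlation Gap,'' \emph{Proceedings of SODA}; arXiv:1008.1843.
\end{list}

\end{document}
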